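\documentclass{amsart}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\CH{\mathrm{CH}}
\newcommand\B{\mathrm{B}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\cY{\mathcal{Y}}
\newcommand\M{\mathcal{M}}
\newcommand\oo{\mathcal{O}}
\newcommand\E{\mathbb{E}}
\newcommand\F{\mathbb{F}}
\newcommand\Pj{\mathbb{P}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\Kos{\mathrm{Kos}}
\newcommand\pr{\mathrm{pr}}
\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\rk{rk}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
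\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{propn}[defn]{Proposition}

\title{The integral Chow ring of the stack of trigonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the integral Chow ring of the stack $\cT_g$ of smooth triple covers of a conic, for every genus $g\ge2$, in characteristic zero. The proof removes the singular curves from a vector bundle one prime at a time, in order of the degree of a singular point. For $g\ge6$ we also give a presentation with two generators at almost all primes, and we show that at the prime $3$ the number of generators is unbounded.
\end{abstract}

\maketitle

\section{Introduction}
The stack $\cT_g$ parametrizes degree $3$ maps from a smooth curve of genus $g$ to a smooth conic. For $g\ge5$ it is the trigonal locus in $\M_g$ \cite{BV}. Its rational Chow ring was studied by Patel--Vakil \cite{PV} and determined for every $g$ by Canning--H.~Larson \cite{CL1}. For integral Chow rings, in the sense of Totaro and Edidin--Graham \cite{Tot,EG}, the closest known results are the following:
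\begin{itemize}
\item the Picard group $\CH^1(\cT_g)$, by Bolognesi--Vistoli and Canning--H.~Larson \cite{BV,CL2};
\item the Chow rings of the stacks of hyperelliptic curves, by Vistoli, Edidin--Fulghesu, and Di~Lorenzo \cite{Vis,EF,DL};
\item those of smooth plane cubics and quartics, by Fulghesu--Vistoli and Di~Lorenzo--Fulghesu--Vistoli \cite{FV,DLFV}, and that of $\M_3$, by Bishop \cite{Bis};
\item that of the stack of vector bundles on $\Pj^1$-bundles, by H.~Larson \cite{HLar}.
\end{itemize}

Here we compute all of $\CH^*(\cT_g)$. Put $N=g+2$. Let $\cB$ be the stack of smooth conics equipped with a bundle $E$ that is geometrically isomorphic to $\oo(a)\oplus\oo(b)$, where $a+b=N$ and $a\le b\le2a$. Write $\pi\colon P\to\cB$ for the universal conic, $\omega$ for its dualizing sheaf, and $q\colon S=\operatorname{Proj}\Sym E\to\cB$ for the universal ruled surface. Triple covers are zero loci of sections of $\cL=\oo_S(3)\otimes\det E^\vee$. Let $\cJ$ be the rank $3$ bundle of relative first order principal parts of $\cL$, and put
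\[
z=c_1(\omega),\qquad e_i=c_i(E),\qquad \Kos=\textstyle\sum_r(-1)^r\bigwedge^r\cJ^\vee .
\]

\begin{thm}\label{thm:main}
Let $g\ge2$. Over any field of characteristic zero, $\CH^*(\cT_g)\cong\CH^*(\cB)/I$, where the ideal $I$ is generated by:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item the classes $\pi_*\big(\theta\,(4e_1^2+2e_1z-9e_2)\big)$ and $\pi_*\big(3\theta\, e_2(e_1+z)\big)$, for the monomials $\theta$ in $z,e_1,e_2$ of degree less than $2g$;
\item the pushforwards from $\Hilb^2(S/\cB)$ of $\eta^i\,c_2(\oo_S(1)^{[2]})^j\,c_6(\cJ^{[2]})$, for $0\le i\le2$ and $0\le j\le1$, where $\eta$ is the hyperplane class of $\Sym^2P=\Pj(\pi_*\omega^{-1})$;
\item the Chern classes $c_1,\dots,c_{2N}$ of $Rq_*\big(\Kos\otimes\oo_S(-i)\otimes\omega^j\big)$, for $i,j\in\{0,1\}$;
\item the classes of Definition~\ref{defn:R4}, which are supported on reducible curves.
\end{enumerate}
\end{thm}

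This description is finite and explicit, though not minimal. Proposition~\ref{propn:B} presents $\CH^*(\cB)$, by a finite list of generators, as a subring of a product of polynomial rings, and \S\ref{subsec:formulas} evaluates the relations there.

The ring behaves very differently at different primes. Write $\lambda_i$ for the Chern classes of the Hodge bundle.

\begin{thm}\label{thm:primes}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $g\ge6$, and let $p\ge5$ be a prime such that neither $g+2$ nor $2g+3$ is a power of $p$. Then, with $\deg h=1$ and $\deg c=2$,
\[
\CH^*(\cT_g)\otimes\Z_{(p)}\cong\Z_{(p)}[h,c]\big/\big((g+1)(3h^2+g(g+2)c),\ h^3+(3g^2+6g+2)hc\big).
\]
\item If $j\ge1$ and $3^{j+1}\le g-2$, then $\lambda_{3^j}\in\CH^*(\cT_g)$ is not a polynomial in the $\kappa$-classes and classes of lower degree. In particular, the number of generators of $\CH^*(\cT_g)$ tends to infinity with $g$.
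\end{enumerate}
\end{thm}

\subsection{The singular curves}
The stack $\cT_g$ is the complement of the singular curves in the vector bundle $q_*\cL$. Marking one singular point produces the relations (R1), and rationally this is the approach of \cite{PV,CL1}. Integrally, it misses the cycles whose generic curve has no rational singular point.

After localizing at a prime $p$, we may make field extensions of degree prime to $p$. A singular curve is then either not integral, or has a singular closed point whose degree $k$ is a power of $p$. We excise the curves of the first kind, and then those of the second kind in order of increasing $k$.

\subsection{Methods}
Curves that are not integral are excised in \S\ref{sec:reducible} using multiplication maps, as in \cite{Vis,FV}. The case $k=2$ uses the Hilbert scheme of two points, as in \cite{DLFV}. Larger $k$ presents two difficulties.

First, once $k$ exceeds about $g/2$, the singular points need not impose independent conditions. We then partially normalize, and identify the stratum with an open subset of the $k$-th symmetric power of the universal curve over $\cT_{g-k}$. Generators for the Chow rings of all these symmetric powers are found in \S\ref{sec:sym}.

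Second, we need formulas for the resulting relations. In \S\ref{sec:integral} we show that each $k\ge3$ contributes at most two new relations, and that both occur with coefficient prime to $p$ in a Chern class of a Koszul complex.

Torsion classes are detected in \S\S\ref{sec:B}--\ref{sec:aut} by restriction to test families with extra automorphisms, a technique used in genus $2$ in \cite{ELar,HJLTW}.

\tableofcontents

\section{Preliminaries}

\subsection{Assumptions and conventions}
The base field has characteristic zero and need not be algebraically closed. We use the Chow groups of quotient stacks from \cite{EG}. An \emph{approximation} of a stack is a quasi-projective scheme that is open in a vector bundle over it, with complement of codimension larger than the degrees under consideration. Arguments about subvarieties and generic points take place on approximations.

We write $F^{[k]}$ for the tautological bundle on a Hilbert scheme of $k$ points associated with a bundle $F$. The \emph{virtual class} of the zero scheme of a section is its localized top Chern class \cite[\S14.1]{Ful}. If $F=[A^0\to A^1]$ is a complex of vector bundles, $\Pj F$ denotes the scheme of lines in the fiberwise kernel. It is the zero scheme of a section of $A^1(1)$ on $\Pj A^0$. With $\eta$ the hyperplane class, pushforward to the base sends
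\begin{equation}\label{eq:segre}
\eta^j\cap[\Pj F]^{\mathrm{vir}}\longmapsto c_{j+1-\rk F}(-F).
\end{equation}

\subsection{Triple covers}\label{subsec:covers}
By \cite{Mir,CE}, flat triple covers $\alpha\colon C\to P$ are equivalent to pairs $(E,f)$, where $E$ has rank $2$ and $f$ is a section of $\Sym^3E\otimes\det E^\vee$. Here $\alpha_*\oo_C=\oo_P\oplus E^\vee$, so $C$ has arithmetic genus $\deg E-2$. Let $\gamma\colon S\to P$ be the projection, and let $C_f\subset S$ be the zero scheme of $f$ as a section of $\cL$. The cover is Gorenstein exactly when $C_f$ contains no fiber of $\gamma$, and then $C=C_f$.

When $a<b$, the section of $\gamma$ given by $E\to\oo(a)$ is the \emph{directrix}. If $b>2a$, every $f$ vanishes on it. Hence $(P,E)$ lies in $\cB$ for every geometrically integral cover of arithmetic genus $g$. On the fibers of $q$, the bundle $\cL$ is nef and has no higher cohomology, and
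\[
\cL^2=3N,\qquad K_S\cdot\cL=-N-6,\qquad K_S\otimes\cL=\oo_S(1)\otimes\omega .
\]
Let $\cV$ denote both the bundle $q_*\cL$ and its total space. Then $\dim\cV=2N-3$, and $\cT_g\subset\cV$ is the open substack where $C_f$ is a smooth curve. This holds for all $g\ge0$. We write $\cB_N$ and $\cV_N$ when $N$ varies.

Let $\Sigma_f\subset S$ be the singular scheme of $C_f$, that is, the zero scheme of the section of $\cJ$ defined by $f$. Put $\zeta=c_1(\oo_S(1))$. We have $\zeta(e_1-\zeta)=e_2$, and $\cJ=\cL+\cL\otimes\omega+\oo_S(1)$ in $K$-theory. Therefore
\begin{equation}\label{eq:rho}
\rho_2:=\gamma_*c_3(\cJ)=4e_1^2+2e_1z-9e_2,\qquad
\rho_3:=\gamma_*\big((e_1-\zeta)c_3(\cJ)\big)=3e_2(e_1+z).
\end{equation}
Over $\cT_g$ the sections of $\cJ$ and $\cJ^{[2]}$ have no zeros. So $\rho_2$, $\rho_3$, and the classes (R1)--(R3) vanish there.

\subsection{Common bundles and classes}
Put $W=\pi_*\omega^{-1}$, and let $\E=\pi_*(E\otimes\omega)$ be the Hodge bundle. In $K$-theory,
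\begin{equation}\label{eq:W}
\pi^*W=\omega^{-1}+1+\omega ,
\end{equation}
so $\pi^*c_2(W)=-z^2$ and $\pi^*c_3(W)=0$. We use two known computations.

\begin{thm}[\cite{Pan}]\label{thm:pgl2}
$\CH^*(\B\PGL_2)=\Z[c_2(W),c_3(W)]/(2c_3(W))$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{CL1}}]\label{thm:rational}
For $g\ge6$, the ring $\CH^*(\cT_g)\otimes\Q$ has dimension $3$ over $\Q$.
\end{thm}

\subsection{Generation along fibers}
The following standard lemma holds with coefficients in $\Z$ or $\Z_{(p)}$.

\begin{lem}\label{lem:fibers}
Let $\phi\colon X\to Y$ be a smooth representable map of smooth stacks, let $X'\to X$ be finite, and let $\theta_i\in\CH^*(X)$. Suppose that for every field-valued point $y$ of $Y$, the group $\CH^*(X_y)$ is spanned by the $\theta_i$ and pushforwards from $X'_y$. Then the $\CH^*(Y)$-module $\CH^*(X)$ is generated by the $\theta_i$ and pushforwards from $X'$.
\end{lem}
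\begin{proof}
Take a subvariety of $X$ dominating a subvariety $Z\subset Y$, and apply the hypothesis at the generic point of $Z$. Its class is a combination of the $\theta_i\cdot\phi^*[Z]$, pushforwards from $X'$, and cycles lying over proper closed subsets of $Z$. Induct on $\dim Z$.
\end{proof}

\section{The Chow ring of \texorpdfstring{$\cB$}{B}}\label{sec:B}
Let $g\ge2$. For each splitting type in $\cB$, let $\Gm^3$ act on $(\Pj^1,\oo(a)\oplus\oo(b))$ so that $\omega$ and the two summands have weights $u,x,y$ at $0$. If $a$ and $b$ are even, let $\mu_2^2=\{t\mapsto\pm t^{\pm1}\}$ act on $(\Pj^1,\omega^{-a/2}\oplus\omega^{-b/2})$, and let $\Gm^2$ scale the summands with weights $x,y$. Pulling back to these test families, and reducing modulo $2$ in the second case, gives homomorphisms
\[
\tau_{a,b}\colon\CH^*(\cB)\to\Z[u,x,y],\qquad \sigma_{a,b}\colon\CH^*(\cB)\to\F_2[\alpha_1,\alpha_2,x,y].
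\]
Let $\Theta$ be the set of monomials in $z,e_1,e_2$ of degree less than $2g$.

\begin{propn}\label{propn:B}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\Theta$ generates $\CH^*(P)$ as a module over $\Z[c_2(W),\lambda_1,\dots,\lambda_g]$.
\item The ring $\CH^*(\cB)$ is generated by the Chern classes of $W$, $\pi_*E$ and $\E$, the classes $\pi_*\theta$ for $\theta\in\Theta$, and, if $g$ is even, $c_1\big(\pi_*(\det E\otimes\omega^{N/2})\big)$.
\item The product of all the maps $\tau_{a,b}$ and $\sigma_{a,b}$ is injective.
\end{enumerate}
\end{propn}

As in \cite{HLar}, we use the stratification by splitting types $\cB^{a,b}$. For even $g$ the conic has no line bundle of degree $1$, and this creates $2$-torsion.

We have $\sigma_{a,b}(c(W))=(1+\alpha_1)(1+\alpha_2)(1+\alpha_1+\alpha_2)$. Thus $\sigma_{a,b}$ kills $\pi_*\CH^*(P)$, because this ideal is annihilated by $c_3(W)$.

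\subsection{The unbalanced strata}\label{subsec:unbalanced}
Let $\cB'$ be $\cB$ or $P$. Let $\cA'$ be the stack of conics with a line bundle of degree $N$, and with a marked point if $\cB'=P$. The determinant of $E$ gives a map $\cB'\to\cA'$. If $m$ is even, or $g$ is odd, or $\cB'=P$, then the conic over $\cA'$ has a line bundle of degree $m$. We fix one and call it $\oo(m)$.

\begin{lem}\label{lem:unbalanced}
Suppose that $a<b$ and that $\oo(b)$ is defined over $\cB'$. Away from the more unbalanced strata, the stratum of type $(a,b)$ in $\cB'$ equals $\Pj(R\pi_*E(-b))$ and has the expected codimension. Its Chow ring is generated over $\CH^*(\cA')$ by $\eta$.
\end{lem}
\begin{proof}
On this open set $\Pj(R\pi_*E(-b))$ parametrizes the unique line subbundle $L\subset E$ of degree $b$. It is smooth of codimension $b-a-1$, with normal bundle $R^1\pi_*(L^\vee\otimes E/L)$. The splittings of $L\subset E$ form an affine bundle over it, with total space $\cA'\times\B\Gm$. The second factor classifies $\pi_*L(-b)$, whose first Chern class is $-\eta$.
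\end{proof}

For $\cB'=\cB$, the split bundles of type $(a,b)$ with $a<b$ are classified by $\PGL_2\times\Gm^2$ if $a,b$ are even, and by $\GL_2\times\Gm$ otherwise. In both cases the top Chern class of the normal bundle is not a zero divisor: it is monic in $x$ in the first case, and a nonzero element of a domain in the second. By Theorem~\ref{thm:pgl2}, a class killed by the test families restricts to zero on $\cB^{a,b}$.

\subsection{The balanced stratum}
Suppose that $N=2a$. Over $\cB^{a,a}$, the stack $P$ classifies a pointed conic and a rank $2$ vector space, so its Chow ring is $\Z[z,e_1,e_2]$. If $a$ is even, then $\cB^{a,a}=\B(\PGL_2\times\GL_2)$, where the second factor classifies $\pi_*(E\otimes\omega^{a/2})$. Its Chow ring is detected by $\tau_{a,a}$ and $\sigma_{a,a}$.

\begin{lem}\label{lem:balanced}
Let $a$ be odd, and put $F=E\otimes\omega^{(a-1)/2}$ and $n=c_4(\pi_*F)$. Every class on $\cB^{a,a}$ is the sum of a polynomial in $c_2(W),c_3(W),n$ and a pushforward from $P$. A class on $\cB$ killed by all the test families restricts to zero on $\cB^{a,a}$.
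\end{lem}
\begin{proof}
Stratify the total space of $\pi_*F$. A section without zeros identifies $F$ with the canonical nonsplit extension of $\omega^{-1}$ by $\oo$, so these sections form a copy of $\B\PGL_2$. Any other nonzero section has exactly one zero, so cycles of such sections lift to $P$. Cycles on the zero section are multiples of $n$. The first claim follows by induction on the degree.

Put $f_2=c_2(F)$, $\mu=\pi_*f_2$ and $\mu'=\pi_*(zf_2)$. Restriction to the maximal torus shows that $\pi^*\mu=c_1(F)+z$ and $\pi^*n=f_2(f_2+\mu z)$. Hence $1,z,f_2,zf_2$ generate $\Z[z,e_1,e_2]$ over $R=\Z[\mu,c_2(W),n]$, and all pushforwards from $P$ lie in $R+R\mu'$. On the torus, $\mu,c_2(W),n$ are algebraically independent and $\mu'^2=4n-\mu^2c_2(W)$ is not a square in $R$. So $\tau_{a,a}$ is injective on pushforwards from $P$.

Now twist the canonical extension by a character $x$ of $\Gm$, and restrict to $\mu_2^2\times\Gm$ modulo $2$. Scaling the extension class to zero shows that, on $\CH^*(\cB)$, this map is $\sigma_{a-1,a+1}$ followed by $y\mapsto x$. (The type $(a-1,a+1)$ occurs in $\cB$ because $a\ge3$.) The map kills pushforwards from $P$, and sends $c_2(W),c_3(W),n$ to algebraically independent elements. So for a class killed by the test families, the polynomial in the first claim has even coefficients. Since $\pi_*z=-2$, the class is then a pushforward from $P$ on $\cB^{a,a}$, and hence is zero there.
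\end{proof}

\subsection{Assembling the strata}
\begin{proof}[Proof of Proposition~\ref{propn:B}]
(i) Over $\cB'=P$, take $\oo(b)$ to be $\omega^{-1}$ twisted by $b-2$ times the marked point. Then $R\pi_*E(-b)=\E-\sum_{i=1}^{b-2}E\otimes\omega^i$. By Lemma~\ref{lem:unbalanced}, \eqref{eq:segre}, and excision, the ring $\CH^*(P)$ is generated by $z,e_1,e_2$ and the $\lambda_i$.

Modulo $c_2(W)$ we have $z^2=0$. As $a\ge2$, the bundle $E\otimes\omega$ is a quotient of $\pi^*\E$. So modulo the $\lambda_i$, polynomials in its Chern classes vanish in degrees above $\dim\operatorname{Gr}(2,g)=2g-4$. This proves (i).

(ii) The subring in question contains $\pi_*\CH^*(P)$ by (i). For odd $g$, the map $\pi_*$ is surjective. For even $g$, the subring contains the Chern classes of every $R\pi_*(E\otimes\omega^j)$ by \eqref{eq:W}. It therefore accounts for the balanced stratum and, by Lemma~\ref{lem:unbalanced} and \eqref{eq:segre}, for the unbalanced strata with $b$ even. On the other strata the conic has a line bundle of odd degree, so every cycle lifts to $P$.

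(iii) A class in the kernel vanishes on every stratum. The top Chern classes of the normal bundles are not zero divisors, so excision and the self-intersection formula show that it is zero. This is the patching argument of \cite{DLV}.
\end{proof}

\subsection{Evaluating the classes}\label{subsec:formulas}
Both test families have $E=L_1\oplus L_2$, so $R\gamma_*\oo_S(m)=(L_1^{m+1}-L_2^{m+1})/(L_1-L_2)$ in $K$-theory for all $m\in\Z$.

For $\tau_{a,b}$, the classes $z,e_1,e_2$ take the values $u,x+y,xy$ at $0$. If a class on $P$ takes the value $\phi(u,x,y)$ at $0$, its pushforward is
\[
\frac{\phi(-u,\,x+au,\,y+bu)-\phi(u,x,y)}{u}.
\]
A line bundle $L$ of degree $m$ and weight $w$ at $0$ has $c(R\pi_*L)=\prod_{i=0}^m(1+w+iu)$. For $m<0$ this means $\prod_{i=m+1}^{-1}(1+w+iu)^{-1}$.

For $\sigma_{a,b}$, pushforwards from $P$ vanish, and \eqref{eq:W} determines all the virtual representations $R\pi_*\omega^j$ from $1$ and $W$.

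These rules evaluate all the generators, and all the relations except (R2). The six classes (R2) are given by the Atiyah--Bott formula. For $\tau_{a,b}$ one sums over the $14$ torus fixed points of $\Hilb^2S$. For $\sigma_{a,b}$ one may work in mod $2$ cohomology over $\mathbb{C}$, and sum over the six fixed points of $\mu_2^4\subset\mu_2^2\times\Gm^2$. These are the three orbits of length two on each of the two coordinate sections.

\section{Covers with automorphisms}\label{sec:aut}
This section proves Theorem~\ref{thm:primes}. Here $P$ denotes the universal conic over $\cT_g$.

\subsection{Primes \texorpdfstring{$p\ge5$}{p at least 5}}
We use $\Z_{(p)}$-coefficients, so that $1,z$ is a basis of $\CH^*(P)$ over $\CH^*(\cT_g)$. Define $h$ and $c$ by $\pi^*h=2e_1+Nz$ and $\pi^*c=z^2$. By \eqref{eq:rho},
\begin{equation}\label{eq:cubic}
\prod_{i=0}^2\big(h-(N-i)z\big)=2(e_1+z)\rho_2+6\rho_3=0 .
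\end{equation}
The coefficients of $z$ and $1$ are, up to sign, the two relations in Theorem~\ref{thm:primes}(i). Let $R$ be the ring presented there. We have obtained a map $R\to\CH^*(\cT_g)$.

\emph{Surjectivity.} Let $F\to P$ be the space of trivializations of the pointed conic and of the fiber of $E$ at the point. Then $\CH^*(F)=\CH^*(P)/(z,e_1,e_2)$. In $K^0(F\times\Pj^1)=K^0(F)[\epsilon]/(\epsilon^2)$, where $\epsilon$ is the class of a point, we have
\[
E=2+(\E+2)\epsilon,\qquad\det E=1+N\epsilon,\qquad\omega=1-2\epsilon .
\]
The class $R\gamma_*\Kos$ is a universal integer polynomial in $E$, $(\det E)^{\pm1}$ and $\omega^{\pm1}$. To find its derivative in $E$, set $\det E=\omega=1$ and $v=\oo_S(-1)$. Then
\[
\Kos=(1-v^3)^2(1-v)=(E-2)\cdot v(1+v+v^2)^2(1-v),
\]
and the pushforward of the second factor has rank $9$. It follows that on $F$, the class $Rq_*\Kos$ differs from $9\E$ by an integer. Since $\Kos=0$ there, $c(\E)^9=1$, and all the $\lambda_i$ vanish on $F$.

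By Proposition~\ref{propn:B}(i), the ring $\CH^*(P)$ is therefore generated by $z,e_1,e_2$. The relation $\rho_2=0$ eliminates $e_2$. Hence $h$ and $c$ generate $\CH^*(\cT_g)$.

\emph{Injectivity.} The two relations are coprime, so all associated primes of $R$ have height $2$ in $\Z_{(p)}[h,c]$. None of them contains both $p$ and $c$, since it would then contain $h$. So it suffices to prove injectivity after inverting $p$ and after inverting $c$. The first follows from Theorem~\ref{thm:rational}, because $R\otimes\Q$ has dimension $3$.

For the second, adjoin $z=\sqrt c$ and invert it. The ideal of relations is now generated by \eqref{eq:cubic} and its image under $z\mapsto-z$. The quotient is
\[
\prod_{0\le i,j\le2}\big(\Z_{(p)}/(2N-i-j)\big)[z^{\pm1}],
\]
with $h=(N-i)z$ on the factor $(i,j)$. Fix a nonzero factor, and write $2N-i-j=ms$, where $m$ is a power of $p$ and $p\nmid s$. The number $i+j+s$ is even. It is at least $4$, because $m\ne N,2N-1$.

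Take the sequence of transpositions $(12),(13),\dots,(13),(12)$ of length $i+j+s$, and merge its first $i$ terms and its last $j$ terms. Over the algebraic closure, this gives a connected triple cover of $\Pj^1$ with branching $i$ at $0$, branching $j$ at $\infty$, and $s$ other simple branch points. Pull it back by $t\mapsto t^m$ and normalize. Since $m$ is prime to $6$, the result is a connected cover of genus $g$ with an action of $\mu_m$ and branching $i$ at $0$.

Its discriminant is an invariant section of $(\det E)^2$ vanishing to order $i$ at $0$. So the resulting map $\CH^*(P)\to\CH^*(\B\mu_m)=\Z_{(p)}[z]/(mz)$ kills $2e_1+iz$. It thus induces the projection to the factor $(i,j)$. This proves Theorem~\ref{thm:primes}(i).

\subsection{The prime 3}
For any integer $a$ with $N/3\le a\le2N/3$, put $b=N-a$ and $E=\oo(a)v\oplus\oo(b)w$. Take $f=Av^3+Bw^3$, where $A$ and $B$ have degrees $2a-b$ and $2b-a$, and $AB$ is squarefree. This is a smooth cover, fixed by $\mu_3$ acting on $v,w$ with weights $t,-t$. It defines a homomorphism $\phi_a\colon\CH^*(\cT_g)\to\F_3[t]$.

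On this family $z$ and $e_1$ do not depend on $a$, and $e_2=-t^2+(b-a)t\,[\mathrm{pt}]$. So the pushforward of any polynomial in $z,e_1,e_2$ depends only on $a$ modulo $3$. This applies in particular to $\kappa_i=q_*\big((\zeta+z)^{i+1}c_1(\cL)\big)$. On the other hand,
\[
\phi_a(c(\E))=(1+t)^{a-1}(1-t)^{b-1},\qquad \phi_a(c(\pi_*E))=(1+t)^{a+1}(1-t)^{b+1}.
\]
Replacing $a$ by $a+3^j$ multiplies both by $1+2t^{3^j}+\cdots$. If $3^{j+1}\le g-2$, then both $a=\lceil N/3\rceil$ and $a+3^j$ are allowed. By Proposition~\ref{propn:B}(ii), the two homomorphisms agree in degrees below $3^j$. They also agree on the $\kappa$-classes, but they differ on $\lambda_{3^j}$. This proves Theorem~\ref{thm:primes}(ii).

\section{Excising the reducible curves}\label{sec:reducible}
Consider the line bundles $\Lambda=\oo_S(i)\otimes\gamma^*\oo(m)$ with
\begin{equation}\label{eq:range}
i=0,\quad 1\le m\le N/2,\qquad\text{or}\qquad i=1,\quad -2N/3\le m\le0 .
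\end{equation}
We regard $\Lambda$ as defined over $\cB'=P$ if $g$ is even and $m$ is odd, and over $\cB'=\cB$ otherwise.

\begin{defn}\label{defn:R4}
Put $F=Rq_*\Lambda$, $F'=Rq_*(\cL\otimes\Lambda^{-1})$, and $r=\rk\cV-\rk F'$. Let $T$ be a formal line bundle with first Chern class $-\eta$. Expand $c_r(\cV-F'\otimes T)=\sum_l\beta_l\eta^l$, and set
\[
\delta_{\Lambda,j}=\sum_l\beta_l\,c_{l+j+1-\rk F}(-F),\qquad 0\le j<(N+2)^2 .
\]
The classes (R4) are the $\delta_{\Lambda,j}$ when $\cB'=\cB$, and the $\pi_*(\theta\,\delta_{\Lambda,j})$ for $\theta\in\Theta$ when $\cB'=P$.
\end{defn}

\begin{propn}\label{propn:reducible}
The classes \textup{(R4)} vanish on $\cT_g$. Let $Y$ be a variety with a proper map to an approximation of $\cV$. If $C_f$ is not an integral curve over the function field of $Y$, then the pushforward of $[Y]$ lies in $I$.
\end{propn}

\subsection{Curves with a marked component}
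The scheme $\Pj F$ parametrizes divisors $D\in|\Lambda|$. Since $H^1(\cL)=H^2(\cL\otimes\Lambda^{-1})=0$, the spaces $H^0(\cL|_D)$ form a vector bundle on $\Pj F$, of class $\cV-F'\otimes\oo(-1)$. Let
\[
\cY_\Lambda\subset\cV\times_\cB\Pj F
\]
be the zero scheme of $f|_D$. It is proper over $\cV$, and its image misses $\cT_g$. By \eqref{eq:segre}, the pushforward of $\eta^j\cap[\cY_\Lambda]^{\mathrm{vir}}$ to $\cV\times_\cB\cB'$ is $\delta_{\Lambda,j}$. This proves the first claim.

We can represent $F$ by $[A^0\to A^1]$ with $\rk A^0\le(N+2)^2$. For $i=1$, use the embedding of $\oo(m)$ in $\pi^*(\pi_*\oo(-m))^\vee$, tensored with $E$. So higher powers of $\eta$ give nothing new. By Proposition~\ref{propn:B}(i), it follows that
\begin{equation}\label{eq:virt}
\CH^*(\cB')[\eta]\cap[\cY_\Lambda]^{\mathrm{vir}}\quad\text{pushes forward into } I .
\end{equation}

A point $f\in\cV(K)$ that vanishes on a divisor of class $\Lambda$ defined over $K$ lifts to $\cY_\Lambda(K)$. Indeed, when $m$ is odd, this divisor gives a line bundle of odd degree on the conic, which therefore has a $K$-point.

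\subsection{The excision}
\begin{proof}[Proof of Proposition~\ref{propn:reducible}]
We first show that all of $\CH_*(\cY_\Lambda)$ pushes forward into $I$.

Let $i=1$ and $m=-\ell$ with $\ell>N/2$, and use descending induction on $\ell$. All points of $\cY_\Lambda$ have $b\ge\ell$. Where $b>\ell$, the divisor $D$ contains the directrix, so cycles there are covered by induction. Where $b=\ell$, we have $H^1(\cL\otimes\Lambda^{-1})=0$. This open part of $\cY_\Lambda$ is then a vector bundle, of the expected dimension, over the stratum of Lemma~\ref{lem:unbalanced}. We conclude by that lemma and \eqref{eq:virt}.

For the remaining $\Lambda$, consider the open part of $\cY_\Lambda$ where $H^1(\Lambda)=H^1(\cL\otimes\Lambda^{-1})=0$. It is a vector bundle over a projective bundle over an open substack of $\cB'$, so \eqref{eq:virt} applies again. On the complement, one of the two line bundles has negative degree on a section $E\to\oo(a)$. This forces $a<b$, and $f$ then vanishes on the directrix. Such cycles were treated in the previous paragraph.

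It remains to lift the generic point $f$ of $Y$ to some $\cY_\Lambda$. This is clear if $a<b$ and $f$ vanishes on the directrix. If $f=0$, take $(i,m)=(0,2)$. Otherwise $C_f=D+D'$ for nonzero effective divisors with $D$ of degree $i\le1$ over $P$. Both have nonnegative degree on a section $E\to\oo(a)$. Hence $1\le m\le2a-b$ if $i=0$, and $-a\le m\le a-b$ if $i=1$. Both cases are within \eqref{eq:range}.
\end{proof}

\section{Symmetric powers of the universal curve}\label{sec:sym}
In this section $g\ge0$. Let $\cC^{(k)}\to\cT_g$ be the space of effective divisors $\Delta$ of degree $k$ on the universal curve.

\begin{propn}\label{propn:sym}
For every $k\ge0$, the pullback $\CH^*(\Hilb^k(S/\cB))\to\CH^*(\cC^{(k)})$ is surjective.
\end{propn}

For $k\le g+7$ this is the independence argument of \cite{CL3}. The bundle $\cL|_C(-\Delta)$ has degree at least $2g-1$, and $H^1(\oo_S)=0$. So $\Delta$ imposes independent conditions on $|\cL|$, and $\cC^{(k)}$ is open in a vector bundle over an open substack of $\Hilb^k(S/\cB)$. From now on $k\ge g+8$.

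\subsection{Residual divisors}
We use two line bundles $M$ on $S$. The first is $\omega^{-n}$, with $n$ chosen so that $r=6n-k$ lies between $g$ and $g+5$. The second is $\oo_S(1)\otimes\omega$, which restricts to $K_C$. For it we put $r=2g-2-k$, and we use it only if $r\ge0$. In both cases $r\le g+7$.

The spaces $H^0(C,M)$ form a bundle pulled back from a bundle $A$ on $\cB$. In the first case $A=\pi_*\omega^{-n}\oplus\pi_*(E^\vee\otimes\omega^{-n})$, since $2n>b$. In the second case $A=\E$.

Let $G$ be the stack of triples $(\Delta,\Delta',[s])$ over $\cT_g$, where $[s]\in\Pj A$ has divisor $\Delta+\Delta'$ and $\deg\Delta=k$. It is a zero scheme of $M^{[k]}(1)$ on $\cC^{(k)}\times_\cB\Pj A$, and also of $M^{[r]}(1)$ on $\cC^{(r)}\times_\cB\Pj A$. It has the expected dimension in both, because it is finite over $\cT_g\times_\cB\Pj A$. With $\pr$ and $\pr'$ the projections from $G$ to $\cC^{(k)}$ and $\cC^{(r)}$, define
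\[
\Psi_i\colon\CH^*(\cC^{(r)})\to\CH^*(\cC^{(k)}),\qquad x\mapsto\pr_*\big(\eta^i\cdot\pr'^*x\cap[G]\big).
\]
The excess computation in the next proof is the one behind Jiang's projectivization formula \cite{Jia}.

\begin{lem}\label{lem:span}
The images of the $\Psi_i$, for all $i\ge0$ and both choices of $M$, span $\CH^*(\cC^{(k)})$.
\end{lem}
\begin{proof}
Pass to an approximation of $\cT_g$, and induct on the dimension of the image of a cycle in the relative Picard scheme. Let $L$ be the generic point of this image. Use the first $M$ if $L$ is nonspecial, and the second if it is special. Then $Q=|L|$ and $Q'=|M-L|$ are nonempty Severi--Brauer varieties. The fiber of $G$ is $Q\times Q'$, which is a projective bundle over each factor with hyperplane class $\eta$.

Apply $\Psi_i$ to the closure of a cycle $x$ on $Q'$. The result is supported over the closure of $L$. By the excess intersection formula, its restriction to $Q$ is $\pr_*(\epsilon\cdot\eta^i\cdot\pr'^*x)$. Here $\epsilon$ is the top Chern class of $\operatorname{coker}(A\to M^{[r]})|_{Q'}\otimes\oo(1)$. The classes $\eta^i\cdot\pr'^*x$ span $\CH^*(Q\times Q')$. So it suffices to show that $\pr_*(\epsilon\cdot{-})$ is onto $\CH^*(Q)$.

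In the nonspecial case the cokernel is zero, so $\epsilon=1$ and this is clear. In the special case $A\to M^{[r]}$ is the codifferential of the Abel map, so the cokernel is $\Omega_{Q'}$. The top Chern class of $\Omega(1)$ on a projective space has degree $\pm1$. Hence $\pr_*(\epsilon\cdot\pr^*y)=\pm y$.
\end{proof}

\subsection{Extending classes to the Hilbert scheme}
We use the diagonal argument of Ellingsrud--Str\o mme \cite{ES}.

\begin{proof}[Proof of Proposition~\ref{propn:sym}]
Put $H=\Hilb^r(S/\cB)$, with universal ideal sheaf $\mathcal I$. For two ideals $I_1,I_2$ of colength $r$ on a fiber of $q$, we have $\operatorname{Ext}^2(I_1,I_2)=0$, because $H^0(K_S)=0$. Also, a nonzero map $I_1\to I_2$ is an isomorphism and forces $I_1=I_2$; the same holds for a fiberwise nonzero map in a family. So the relative $R\mathrm{Hom}(I_1,I_2)$ is a two-term complex of rank $1-2r$ on $H\times_\cB H$ whose projectivization is the diagonal. By \eqref{eq:segre}, the diagonal has class $c_{2r}(-R\mathrm{Hom}(I_1,I_2))$.

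Fix $x\in\CH^*(H)$. For a stack $T$ over $\cB$ and a class $\xi\in K^0(S_T)$, define an operator on $\CH_*(T)$ by
\[
x(\xi)\colon\ \beta\longmapsto\pr_{T*}\Big(x\cdot c_{2r}\big(-R\mathrm{Hom}(\mathcal I,\xi)\big)\cap\pr_T^*\beta\Big),\qquad \pr_T\colon H\times_\cB T\to T .
\]
This operational class commutes with pullback in $T$, and $x(\mathcal I)=x$ by the formula for the diagonal. Therefore $\pr'^*x=x(1-[\oo_{\Delta'}])$ on $G$.

Put $M'=M\otimes\oo_{\Pj A}(1)$. On $S_G$ we have an exact sequence $0\to\oo_\Delta(-\Delta')\to\oo_{\Delta+\Delta'}\to\oo_{\Delta'}\to0$. The derived dual of $\oo_\Delta$ on $S_G$ has class $[\oo_\Delta(\Delta)\otimes\cL]$. Hence
\[
[\oo_{\Delta'}]=(1-\cL^{-1})(1-M'^{-1})-[\oo_\Delta]^\vee\cdot\cL^{-1}M'^{-1}.
\]
The right side is defined over the smooth stack $T=\Hilb^k(S/\cB)\times_\cB\Pj A$. So $\pr'^*x$ is the pullback of a class $y\in\CH^*(T)$. Then $\Psi_i(x)$ is the pullback to $\cC^{(k)}$ of the pushforward of $\eta^i\,y\,c_k(M^{[k]}(1))$ to $\Hilb^k(S/\cB)$. Since $r\le g+7$, every class on $\cC^{(r)}$ comes from some $x$. Lemma~\ref{lem:span} finishes the proof.
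\end{proof}

\section{Excising the integral singular curves}\label{sec:integral}
Let $g\ge2$. Fix a prime $p$, and use $\Z_{(p)}$-coefficients until \S\ref{subsec:conclusion}. Let
\[
H_k=\{(f,\Gamma):\Gamma\subset\Sigma_f\}\subset\cV\times_\cB\Hilb^k(S/\cB).
\]
This is the zero scheme of a section of $\cJ^{[k]}$, and it is proper over $\cV$.

\begin{propn}\label{propn:integral}
If $k\ge1$ is a power of $p$, then $\CH_*(H_k)$ pushes forward into $I$.
\end{propn}

We fix $k$ and assume this for the smaller powers of $p$. For a field $K$, let $K_p$ be the fixed field of a Sylow pro-$p$ subgroup of its absolute Galois group. Finite subextensions of $K_p/K$ have degree prime to $p$, and finite extensions of $K_p$ have degree a power of $p$.

\begin{defn}
A point $f\in\cV(K)$ is \emph{negligible} if, over $K_p$, either $C_f$ is not an integral curve, or $\Sigma_f$ has a closed point of degree less than $k$.
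\end{defn}

Let $Y$ be a variety, proper over an approximation of $\cV$, whose generic point is negligible. Then $[Y]$ pushes forward into $I$. Indeed, after replacing $Y$ by a proper generically finite cover of degree prime to $p$, either Proposition~\ref{propn:reducible} applies, or the map factors through $H_{k'}$ for a smaller power $k'$ of $p$.

\subsection{Partial normalization}\label{subsec:elm}
Let $U\subset\Hilb^k(S/\cB)$ be the open substack of reduced subschemes $\Gamma$ that map isomorphically to a divisor in $P$. Put $E'=\ker(E\to\gamma_*\oo_\Gamma(1))$, which has degree $N-k$. The ruled surface of $E'$ is the elementary transform of $S$ at $\Gamma$. The contracted fibers give a subscheme $\Delta$ of it, and the elementary transform at $\Delta$ recovers $(E,\Gamma)$. These constructions are inverse to each other in families.

Locally, let $v,w$ be a basis of $E$ with $\Gamma=\{t=v=0\}$. Then $E'$ has basis $v,w'=tw$, and $\Delta=\{t=w'=0\}$. We have
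\begin{equation}\label{eq:elm}
\frac{a_0v^3+a_1v^2w+ta_2vw^2+t^2a_3w^3}{v\wedge w}
=\frac{ta_0v^3+a_1v^2w'+a_2vw'^2+a_3w'^3}{v\wedge w'}.
\end{equation}
So forms $f$ singular along $\Gamma$ correspond to forms $f'$ for $E'$ vanishing along $\Delta$. This is the classical description of subrings of cubic rings, used for trigonal curves in \cite{Zha}. The cover $C'$ defined by $(E',f')$ has arithmetic genus $g-k$. It maps finitely and birationally to the cover defined by $(E,f)$.

If $C'$ is smooth and is unramified over the image of $\Gamma$ in $P$, then $a_1(a_2^2-4a_1a_3)\ne0$ at $t=0$. In that case $C_f$ has nodes at $\Gamma$ and is smooth elsewhere, so $\Sigma_f=\Gamma$.

\subsection{The open stratum}
Call $C_f$ a \emph{triangle} if it is geometrically a union of three distinct sections of class $\frac13\cL$.

\begin{lem}\label{lem:independent}
Over an algebraically closed field, let $\Gamma$ be a set of $k$ singular points of $C=C_f$. Suppose that $C$ is integral and $2k<N+6$, or that $C$ is a triangle with at most $N/3$ points of $\Gamma$ on each component. Then $H^0(\cL)\to H^0(\cJ|_\Gamma)$ is surjective.
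\end{lem}
\begin{proof}
Let $\widetilde S$ be the blowup at $\Gamma$, and let $\widetilde C$ be the pullback of $C$ minus twice the exceptional divisor. The points of $C$ have multiplicity at most $3$. So $\widetilde C$ is reduced, and consists of the strict transform and the exceptional curves over the triple points in $\Gamma$. We need the vanishing of
\[
H^1(S,I_\Gamma^2\otimes\cL)=H^1\big(\widetilde C,\oo_{\widetilde C}(\widetilde C)\big)=H^0\big(\widetilde C,K_{\widetilde S}|_{\widetilde C}\big)^\vee .
\]
A section of $K_{\widetilde S}|_{\widetilde C}$ vanishes on the exceptional components. If $C$ is integral, it therefore gives a section of a line bundle of degree at most $-N-6+2k<0$ on the strict transform. For a triangle, $K_{\widetilde S}$ has degree at most $-(N+6)/3+N/3<0$ on each component of the strict transform.
\end{proof}

\begin{defn}
Let $H^\circ\subset H_k$ be the open substack where $\Gamma\in U$ and the following condition holds:
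\begin{enumerate}[label=(\Alph*)]
\item if $k\le g$ and $2k<N+6$: the map $H^0(\cL)\to H^0(\cJ|_\Gamma)$ is surjective;
\item if $k\le g$ and $2k\ge N+6$: the curve $C'$ is smooth and geometrically connected;
\item if $p=3$ and $k=N$: the cover $C'$ is \'etale, and $\Delta$ has $N/3$ points on each of its geometric components.
\end{enumerate}
In all other cases, put $H^\circ=\emptyset$.
\end{defn}

\begin{lem}\label{lem:open}
Suppose that $f\in\cV(K)$ is not negligible, and let $O$ be a closed point of $\Sigma_f$ over $K_p$. Then $(f,\Gamma)\in H^\circ$ for some set $\Gamma$ of $k$ geometric points of $O$. In particular, every point of $H_k\setminus H^\circ$ is negligible.
\end{lem}
\begin{proof}
Over $K_p$, the curve $C=C_f$ is integral, and every singular closed point has degree divisible by $k$. A fiber of $\gamma$ meets $C$ in length $3$, so it contains at most one singular point. Thus any choice of $\Gamma$ lies in $U$.

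If $C$ is geometrically integral, it has at most $g$ singular points, so $k\le g$. Case (A) follows from Lemma~\ref{lem:independent}. In case (B) we have $g<2k$, so $\Gamma=O$. The singular points of $C'$ map to a Galois invariant set of at most $g-k<k$ singular points of $C$. This set must be empty.

Otherwise the geometric components of $C$ are three conjugate sections, so $p=3$ and $C$ is a triangle. The sum of their pairwise intersections is a zero-cycle of degree $N$ on $\Sigma_f$. Hence $k\mid N$ and $\deg O\le N$. There are three cases.
\begin{itemize}
\item If $k\le N/3$, we are in case (A), and Lemma~\ref{lem:independent} applies to any $\Gamma$.
\item If $k=N/2$, we are again in case (A), and $\Gamma=O$. There are at most $N/3$ triple points, so $O$ consists of double points. By symmetry each component contains $N/3$ of them, and Lemma~\ref{lem:independent} applies.
\item If $k=N$, then $\Gamma=O$ and $\chi(\oo_{C'})=3$. So $C'$ is the normalization of $C$, and condition (C) holds by symmetry.
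\end{itemize}
Finally, if $(f,\Gamma)\in H_k$ is not negligible, then $\Gamma$ is a single reduced closed point over $K_p$. This gives the last claim.
\end{proof}

For $0<i<k$, let $U_i\to U$ be the finite \'etale cover that chooses $i$ of the $k$ points. On any stack over $U$, a \emph{transfer} is a sum of pushforwards along the base changes of these covers. Transfers form an ideal and are preserved by pullback. A subvariety is a transfer if $\Gamma$ is disconnected over its generic point.

\begin{lem}\label{lem:structure}
Suppose that $H^\circ$ is nonempty. Then it is smooth and irreducible of dimension $\dim\cV-k$, and $\Sigma_f=\Gamma$ at its generic point. Every class on $H^\circ$ is the sum of a pullback from $U$ and a transfer.
\end{lem}
\begin{proof}
In case (A), $H^\circ$ is a vector bundle over an open substack of $U$. The condition $\Sigma_f=\Gamma$ is open. To see that it holds somewhere, apply \S\ref{subsec:elm} to a curve $C'$ in $\cT_{g-k}$ and a general divisor $\Delta$ on it. The resulting pair lies in $H^\circ$ by Lemma~\ref{lem:independent}.

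In case (B), \S\ref{subsec:elm} identifies $H^\circ$ with an open substack of $\cC^{(k)}$ over $\cT_{g-k}$, and shows that generically $\Sigma_f=\Gamma$. By Proposition~\ref{propn:sym}, every class is pulled back from the Hilbert scheme over $\cB_{N-k}$. The map to that Hilbert scheme factors through an open substack of $U$, and classes on an open substack extend to $U$.

In case (C), $H^\circ$ is smooth over the open substack of \'etale covers in $\cV_0$, with geometric fibers open in $(\Pj^{N/3})^3$. Everywhere $\Sigma_f=\Gamma$. Consider a fiber over a field. As $p=3$, we may make a quadratic extension and choose a rational point of the conic. The locus where the image of $\Gamma$ avoids this point is open in an affine space, namely that of monic polynomials of degree $N/3$ over $H^0(\oo_{C'})$. On the complement $\Gamma$ is disconnected. By Lemma~\ref{lem:fibers}, every class on $H^\circ$ is the sum of a transfer and a pullback from $\cB_0$. The map to $\cB_0$ again factors through an open substack of $U$.
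\end{proof}

\subsection{Reduction to two classes}
Let $\xi=\oo_S(1)\otimes\omega^n$ for any $n$, and put $e=c_k(\xi^{[k]})$.

\begin{lem}\label{lem:U}
If $k\ge3$, then $1$ and $e$ generate $\CH^*(U)$ modulo transfers as a $\CH^*(\cB)$-module. If $k=2$, the same holds for the classes $\eta^ie^j$ with $i\le2$ and $j\le1$.
\end{lem}
\begin{proof}
Let $U'\subset\Sym^kP$ be the locus of reduced divisors. We apply Lemma~\ref{lem:fibers} to $U\to U'$ and then to $U'\to\cB$.

A fiber of the first map is the Weil restriction of $\Pj^1$ along an \'etale algebra of degree $k$. It is the union of an affine space, the point where all $k$ coordinates are infinite, and the locus where some but not all are infinite. The point has class $e$, and $\Gamma$ is disconnected over the last locus. So $1$ and $e$ generate over $\CH^*(U')$, modulo transfers. For $k=2$ we finish by using $\Sym^2P=\Pj W$.

Let $k\ge3$. A fiber of the second map is open in the Severi--Brauer variety $\Sym^kP$. This variety is split if $p=2$, and is always split by a quadratic extension. So its Chow ring with $\Z_{(p)}$-coefficients is generated by any divisor class of degree prime to $p$. Push forward the hyperplane class of $\Sym^2P$ along $\Sym^2P\times\Sym^{k-2}P\to\Sym^kP$. The result has degree $k-1$, and restricts to a transfer.
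\end{proof}

By Lemma~\ref{lem:open}, extending a class from $H^\circ$ to $H_k$ and pushing forward gives a well defined $\CH^*(\cB)$-linear map
\[
\Phi\colon\CH^*(H^\circ)\to\CH^*(\cV)/I .
\]
We must show that $\Phi=0$. It kills transfers, because a point at which $\Gamma$ is disconnected is negligible.

The virtual class of $H_k$ restricts to $[H^\circ]$. So for $\theta\in\CH^*(\Hilb^k(S/\cB))$, the class $\Phi(\theta)$ is the pushforward of $\theta\cdot c_{3k}(\cJ^{[k]})$. For $k=1$, it lies in the ideal generated by (R1), by \eqref{eq:rho} and Proposition~\ref{propn:B}(i). For $k=2$, the generators of Lemma~\ref{lem:U} give (R2). In both cases $\Phi=0$ by Lemma~\ref{lem:structure}.

It remains to prove that $\Phi(1)=\Phi(e)=0$ when $3\le k\le N$ and $H^\circ\ne\emptyset$.

\subsection{Chern classes of Koszul complexes}
A perfect complex on a smooth variety $X$ that is exact off a closed subset $Z$ has localized Chern classes in $\CH_*(Z)$. They push forward to the usual Chern classes, and commute with flat pullback and Gysin maps \cite[Example 18.1.3]{Ful}, \cite{Stacks}.

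\begin{lem}\label{lem:mult}
Let $d\in\{1,2\}$, and let $\nu\colon\Sigma\to X$ be a finite map to a smooth variety, with image $Z$. Let $Y\subset X$ be a subvariety with generic point $y$. Suppose that \'etale locally along $Y$, the scheme $\Sigma$ is a disjoint union of $k$ smooth subvarieties of codimension $d$, whose images meet transversally in $Y$. Suppose also that $\nu^{-1}(y)$ is a single point. If the localized class $c_{dk}(\nu_*\oo_\Sigma)\in\CH_*(Z)$ equals $m[Y]$, then $p\nmid m$.
\end{lem}
\begin{proof}
Deform $X$ and $\Sigma$ to the normal cones of $Y$ and $\nu^{-1}(Y)$. This deformation is \'etale locally trivial. Specializing the given equality and restricting over $y$, we reduce to the following situation over $K=\kappa(y)$. We have $X=\mathbb A^{dk}$ and $Y=\{0\}$, and $\Sigma$ is a linear subspace defined over a field extension $K'/K$ of degree $k$.

Now replace $X$ by $\Pj^{dk}$ and $\Sigma$ by its closure. The localized Chern class becomes $m[0]$ plus a zero-cycle supported on $Z\setminus\{0\}$. A geometric point of $Z\setminus\{0\}$ lies on some but not all of the $k$ conjugate subspaces. So $K'$ does not remain a field over the residue field of a closed point of $Z\setminus\{0\}$. Since $k$ is a power of $p$, such a point has degree divisible by $p$.

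Thus $m\equiv\deg c_{dk}(\nu_*\oo_\Sigma)\pmod p$. Geometrically $\nu_*\oo_\Sigma$ has class $k(1-\oo(-1))^d$. Its total Chern class is $(1\pm\eta^d+\cdots)^k$, which is congruent to $1\pm\eta^{dk}$ modulo $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:integral}]
Take $\xi=\oo_S(1)\otimes\omega^{-N}$. Then $q_*\xi\to\xi^{[k]}$ is surjective on $U$, since $k\le N$. Let $X_1$ be an approximation of $\cV$, and let $X_2$ be the total space of $q_*\xi$ over it, with tautological section $s$. For $d=1,2$, define $\Sigma_d\subset S_{X_d}$ by
\[
\Sigma_1=\Sigma_f,\qquad\Sigma_2=\Sigma_f\cap\{s=0\}.
\]
Let $H_1^\circ$ be the pullback of $H^\circ$ to $X_1$. Let $H_2^\circ$ be the subbundle $\{s|_\Gamma=0\}$ of its pullback to $X_2$; this has class $e$. By Lemma~\ref{lem:structure}, $H_d^\circ$ is smooth and irreducible, and maps birationally onto a dense subset of a subvariety $Y\subset X_d$ of codimension $dk$. The class $[Y]$ represents $\Phi(1)$ if $d=1$, and $\Phi(e)$ if $d=2$.

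Let $\mathcal K_d$ be the pushforward to $X_d$ of the Koszul complex of $\Sigma_d$. Its class is $Rq_*\Kos$ or $Rq_*(\Kos\cdot(1-\xi^{-1}))$. By \eqref{eq:W}, this is a $\Z[W]$-linear combination of the four classes in (R3), all of which have rank zero. Hence $c_{dk}(\mathcal K_d)\in I$. Represent the localized class $c_{dk}(\mathcal K_d)$ by a cycle
\[
m[Y]+\sum m_i[Y_i],\qquad Y_i\ne Y,
\]
on the image of $\Sigma_d$.

The generic point of each $Y_i$ is negligible. Otherwise, we could apply Lemma~\ref{lem:open} to a closed point of the fiber of $\Sigma_d$. That generic point would then lie in the image of $H_d^\circ$, and $Y_i=Y$ by dimension. It follows that $m[Y]\in I$.

If the generic point $y$ of $Y$ is negligible, we are done. Otherwise the fiber of $\Sigma_d$ over $y$, which equals $\Gamma$, is a single reduced point of degree $k$. So near $y$ the map $\nu\colon\Sigma_d\to X_d$ is finite and unramified. \'Etale locally, $\Sigma_d$ is a disjoint union of $k$ closed subschemes of $X_d$, each cut out by $d$ equations. Their intersection is $H_d^\circ$, which is smooth of codimension $dk$. So they are smooth and transversal, and $\mathcal K_d=\nu_*\oo_{\Sigma_d}$ near $y$.

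Lemma~\ref{lem:mult}, applied to a neighborhood of $y$ that misses the $Y_i$, gives $p\nmid m$. Hence $[Y]\in I$.
\end{proof}

\subsection{Conclusion}\label{subsec:conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By excision, the map $\CH^*(\cB)=\CH^*(\cV)\to\CH^*(\cT_g)$ is surjective, and its kernel is spanned by the classes of subvarieties $Y$ of the locus where $\Sigma_f\neq\emptyset$. The kernel contains $I$, by \S\ref{subsec:covers} and Proposition~\ref{propn:reducible}.

Conversely, fix such a $Y$ and a prime $p$. After an extension of the function field of $Y$ of degree prime to $p$, the scheme $\Sigma_f$ has a closed point whose degree $k$ is a power of $p$. So a multiple of $[Y]$ prime to $p$ comes from $H_k$, and $[Y]\in I\otimes\Z_{(p)}$ by Proposition~\ref{propn:integral}. As this holds for every $p$, we have $[Y]\in I$.
\end{proof}

\end{document}
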